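\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\brr}{\bar{\mathrm{r}}}
\newcommand{\rr}{\mathrm{r}}

\begin{document}

\title[Rank inequalities for joins and intersections]
{A short proof of the rank inequalities for joins and intersections in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequalities of Imrich--M\"uller, Kent, Ivanov and Dicks
for the ranks of (generalized) joins and intersections of finitely generated subgroups
of a free group. The proof is a direct count on unmodified Stallings graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $H, K$ be finitely generated subgroups of a free group $F$. For a free group $G$,
write $\rr(G)$ for its rank and $\brr(G) := \max(\rr(G)-1,0)$ for its reduced rank.
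The classical bound $\brr(H\cap K)\le 2\brr(H)\brr(K)$ is due to Hanna Neumann \cite{HN},
and the factor 2 was removed by Friedman \cite{F} and Mineyev \cite{M}. A different
improvement, proposed by Imrich and M\"uller \cite{IM}, subtracts a term that grows with
the rank of the join $\langle H,K\rangle$. Kent \cite{K} found an error in their argument
and proved their inequality for all $H,K$ with $H\cap K\ne\{1\}$.

Ivanov \cite[Theorem~4.1]{I} obtained a more general result. Choose one element in each
double coset $HsK$ with $H\cap sKs^{-1}\ne\{1\}$, call the resulting set $S(H,K)$, and let
$S_1\subseteq S(H,K)$ be nonempty. Throughout, we put
\[
h:=\brr(H),\quad k:=\brr(K),\quad c:=\sum_{s\in S_1}\brr(H\cap sKs^{-1}),\quad
L:=\langle H,K,S_1\rangle .
\]
Ivanov's theorem says that, for $j=\brr(L)$,
\begin{align}
j&\le h+k, \label{A}\\
c&\le 2hk-j\min(h,k), \label{B}\\
c&\le \tfrac12(h+k-j)(h+k-j+1). \label{C}
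\end{align}
Here one has to assume that $H\cap K\ne\{1\}$. This assumption is made in the introduction
of \cite{I} but is not repeated in the statement of the theorem (we refer to the arXiv
text), and without it all three inequalities can fail, see Sect.~2. We prove the theorem
under this assumption, for every $S_1$, in Sect.~4. In Sect.~5 we deduce the form of the
theorem that holds with no assumption on $H\cap K$.

Like the earlier proofs, ours bounds $\brr(L)$ by the reduced rank of a pushout $P$ of the
Stallings graphs of $H$ and $K$. Those proofs first arrange that vertices have degree at
most 3, and then have to deal with the fact that $P$ does not inherit this property.
Kent \cite[Sect.~3]{K} bounds the degrees in $P$ by an induction on shortest chains of
identifications, puts a matrix of branch vertices in block form, and rearranges the blocks.
Louder and McReynolds \cite{LM} and Ivanov \cite{I} blow up vertices repeatedly until the
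pushout itself has degrees at most 3, and show that this process terminates.
Soroko \cite{So} studies $P$ by means of the bipartite graphs of Dicks \cite{D}, again
starting from degrees at most 3. Ivanov credits \eqref{C} to Dicks, whose proof we have
not seen.

We do not alter the graphs, and we need no information on the degrees in $P$. We build $P$
by gluing one pair of vertices at a time and observe that the number of oriented edges
minus twice the number of vertices never increases, and that it drops by a known amount
whenever a vertex is glued for the first time (Lemma~\ref{glue}). The order of the gluings
is ours to choose, and one explicit order (Lemma~\ref{rows}) gives both \eqref{B} and
\eqref{C}. The only outside facts used are the basic properties of core graphs recalled
in Sect.~2.

\section{Stallings Graphs and a Counterexample}

Fix a basis $A$ of $F$. Each edge of a graph $\Gamma$ gives two oriented edges, which carry
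mutually inverse labels from $A^{\pm1}$. We write $V\Gamma$ and $\vec E\Gamma$ for the sets
of vertices and of oriented edges, and $\deg v$ for the number of oriented edges that start
at $v$. For finite $\Gamma$, define $\brr(\Gamma)$ by
\begin{equation}\label{euler}
2\brr(\Gamma):=|\vec E\Gamma|-2|V\Gamma|=\sum_{v\in V\Gamma}(\deg v-2).
\end{equation}
If $\Gamma$ is connected, then $\pi_1(\Gamma)$ has rank $\brr(\Gamma)+1$.

The Schreier graph of a subgroup $G\le F$ has the cosets $Gg$ as vertices and an oriented
edge labeled $u$ from $Gg$ to $Ggu$ for each $u\in A^{\pm1}$. Reading labels identifies its
fundamental group at the vertex $G$ with $G$. If $G\ne\{1\}$, the union of its cyclically
reduced closed paths of positive length is the \emph{Stallings graph}, or core, of $G$.
This is a connected graph in which all degrees are at least 2 and the oriented edges
starting at any one vertex have distinct labels. It is a deformation retract of the
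Schreier graph, and it is finite if $G$ is finitely generated, see \cite{St}, \cite{KM}.

Let $X$, $Y$, $W_s$ be the Stallings graphs of $H$, $K$, $G_s:=H\cap sKs^{-1}$, and let $W$
be the disjoint union of the graphs $W_s$, $s\in S_1$. As in \cite{WN}, we view $W$ as a
part of the pullback of $X$ and $Y$. Namely, the rules $G_sg\mapsto Hg$ and
$G_sg\mapsto Ks^{-1}g$ define label-preserving maps $W\to X$ and $W\to Y$. The pair
$(Hg,Ks^{-1}g)$ determines $HsK=(Hg)(Ks^{-1}g)^{-1}$, hence $s$, and then also
$G_sg=Hg\cap sKs^{-1}g$. So we may regard the vertices of $W$ as distinct pairs
$(x,y)\in VX\times VY$, and its oriented edges as pairs
$(e,f)\in\vec EX\times\vec EY$ of edges with equal labels. In particular, $W$ is finite,
\begin{equation}\label{deg}
2\le\deg(x,y)\le\min(\deg x,\deg y)\quad\text{for all }(x,y)\in VW,
\end{equation}
and $\brr(X)=h$, $\brr(Y)=k$, $\brr(W)=c$.

Following Kent \cite{K}, let the \emph{pushout} $P$ be the quotient of the disjoint union
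$X\sqcup Y$ by the equivalence relation generated by $x\sim y$ for $(x,y)\in VW$ and
$e\sim f$ for $(e,f)\in\vec EW$. It is a finite connected labeled graph. The next lemma is
well known, cf.\ \cite[Sect.~2]{K}, \cite[Sect.~2]{I}.

\begin{lemma}\label{onto}
If $1\in S_1$, then $\brr(L)\le\brr(P)$.
\end{lemma}

\begin{proof}
Conjugating $H,K,S_1$ by one element does not change our graphs, so we may assume that
$H\cap K$ contains a nonempty cyclically reduced word. Then $(H,K)$ is a vertex of $W$.
Let $o$ be its image in $P$, and let $M$ be the image of the homomorphism
$\pi_1(P,o)\to F$ given by reading labels. As $L\ne\{1\}$, it suffices to show that $M=L$.

Since $Ls^{-1}g=Lg$ for $s\in S_1$, the rules $Hg\mapsto Lg$ and $Kg\mapsto Lg$ induce a
label-preserving map from $P$ to the Schreier graph of $L$ that sends $o$ to $L$. Hence
$M\subseteq L$. Conversely, closed paths in $X$ and $Y$ show that $H,K\subseteq M$. Given
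$s\in S_1$, take a vertex $(Hg,Ks^{-1}g)$ of $W_s$. A path in $X$ from $H$ to $Hg$,
followed by a path in $Y$ from $Ks^{-1}g$ to $K$, gives a closed path in $P$ at $o$ whose
label lies in $Hg\cdot g^{-1}sK=HsK$. Thus $s\in M$.
\end{proof}

This lemma is the only place where $H\cap K\ne\{1\}$ matters. To see that the assumption
cannot be dropped, let $F$ have the basis $u_1,u_2,s$ and take
\begin{equation}\label{ex}
H=\langle u_1,u_2\rangle,\qquad K=s^{-1}Hs,\qquad S_1=\{s\}.
\end{equation}
Then $H\cap sKs^{-1}=H$ and $L=F$, so $h=k=c=1$ and $\brr(L)=2$. With $j=\brr(L)$, both
\eqref{B} and \eqref{C} read $1\le0$. If $H=\langle u_1\rangle$ is used in \eqref{ex}
instead, then $L=\langle u_1,s\rangle$ and \eqref{A} reads $1\le 0$.

\section{Gluing One Vertex at a Time}

Put $\delta:=h+k-\brr(P)$. The \emph{coordinates} of a vertex $(x,y)$ of $W$ are the
vertices $x$ and $y$ of $X\sqcup Y$.

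\begin{lemma}\label{glue}
Let $w_1,\dots,w_n$, where $n\ge0$, be a list of vertices of $W$ in which every term has a
coordinate that is not a coordinate of an earlier term. Then
\[
\sum_{i=1}^n(\deg w_i-2)\le 2\delta .
\]
In particular, $\delta\ge0$.
\end{lemma}

\begin{proof}
Extend the list to a list of all vertices of $W$, and generate the equivalence relation
that defines $P$ in steps, one for each term. At the step for $w=(x,y)$, impose $x\sim y$,
and impose $e\sim f$ for each of the $\deg w$ oriented edges $(e,f)$ of $W$ that start
at $w$. (The inverse of $(e,f)$ is treated at the step for its own initial vertex.) At all
times, equivalent oriented edges have equal labels and equivalent initial vertices.
By \eqref{euler}, the quantity
\[
\mu:=(\text{number of classes of oriented edges})-2\,(\text{number of classes of vertices})
\]
starts at $2h+2k$ and ends at $2\brr(P)$, so its total decrease is $2\delta$.

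Consider the step for $w=(x,y)$. If $x$ and $y$ are already equivalent, then only classes
of edges can merge, and $\mu$ does not increase. If they are not, then the $2\deg w$ edges
$e,f$ involved in the step lie in pairwise distinct classes, because any two of them have
either different labels or inequivalent initial vertices. In this case we lose exactly
$\deg w$ classes of edges and one class of vertices, and $\mu$ decreases by
$\deg w-2\ge0$.

Thus no step increases $\mu$. Each of the first $n$ steps is of the second kind, since a
coordinate that has not yet been used is alone in its class. The inequality follows.
\end{proof}

When all degrees in $X$ and $Y$ are at most 3, Lemma~\ref{glue} is a reformulation of
Kent's estimate for the Euler characteristic of $P$ \cite[Sect.~3.1]{K}. The classes present
at the end of the process are the components of bipartite graphs of the kind introduced by
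Dicks \cite{D}, see also \cite{LM}, \cite[Sect.~4]{So}. The rows in the next proof correspond
to the rows of Kent's matrix \cite[Sect.~3.2]{K}.

\begin{lemma}\label{rows}
If $c>0$, then there are positive integers $a\le 2h$ and $b\le 2k$ such that
\[
2c\le ab\qquad\text{and}\qquad a+b\le 2\delta+1 .
\]
\end{lemma}

\begin{proof}
Since $c>0$, the graph $W$ has vertices of degree at least 3. Partition these vertices
into \emph{rows} according to their first coordinates. Let $R$ be a longest row and put
$b:=|R|$. In each row mark one vertex of largest degree, and let $a$ be the sum of
$\deg w-2$ over the marked vertices $w$. A row with marked vertex $w$ contributes at most
$b(\deg w-2)$ to the sum \eqref{euler} for $W$, so $2c\le ab$.

The marked vertices have distinct first coordinates, and the vertices of $R$ have distinct
second coordinates. Since all degrees in $X$ and $Y$ are at least 2, it follows from
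\eqref{deg} that
\[
a\le\sum_{x\in VX}(\deg x-2)=2h,\qquad b\le\sum_{y\in VY}(\deg y-2)=2k .
\]

Now list first the vertices of $R$ and then the marked vertices of the other rows. Each
vertex of $R$ brings a new second coordinate, and each later vertex brings a new first
coordinate. The list consists of all marked vertices and $b-1$ other vertices of degree at
least 3, so Lemma~\ref{glue} gives $a+(b-1)\le2\delta$.
\end{proof}

\section{The Rank Inequalities}

\begin{theorem}\label{main}
Let $H,K$ be finitely generated subgroups of a free group $F$ with $H\cap K\ne\{1\}$, and
let $S_1$ be any nonempty subset of $S(H,K)$. Then \eqref{A}, \eqref{B} and \eqref{C} hold
with $j=\brr(\langle H,K,S_1\rangle)$.
\end{theorem}

The alternative that ends the proof is the one used by Imrich and M\"uller \cite{IM}, and
after them in \cite{K} and \cite{I}.

\begin{proof}
Taking $1$ as the representative of the double coset $HK$, and adding it to $S_1$ if it is
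absent, does not change $L$ and does not decrease $c$. So we may assume that $1\in S_1$.
Put $d:=h+k-j$. Lemmas~\ref{onto} and~\ref{glue} give $d\ge\delta\ge0$, which proves
\eqref{A}. If $c=0$, then \eqref{C} is clear, and \eqref{B} holds because
$j\le h+k\le2\max(h,k)$.

Let $c>0$ and take $a,b$ from Lemma~\ref{rows}. These are positive integers with
$a+b\le2d+1$, whence
\[
2c\le ab\le d(d+1).
\]
This is \eqref{C}. Furthermore, $(2h-a)+(2k-b)\ge2j-1$, so one of the integers $2h-a$ and
$2k-b$ is at least $j$. Accordingly, $ab\le(2h-j)\cdot2k$ or $ab\le2h\cdot(2k-j)$. In both
cases
\[
2c\le ab\le4hk-2j\min(h,k),
\]
and this is \eqref{B}.
\end{proof}

\section{One More Case}

It remains to consider subgroups with $H\cap K=\{1\}$. The inequalities hold for them too,
provided that the join is formed after $K$ has been conjugated so as to meet $H$
nontrivially.

\begin{corollary}
Let $H,K$ be any finitely generated subgroups of $F$, let $t\in S_1\subseteq S(H,K)$, and
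put $L_t:=\langle H,\,tKt^{-1},\,S_1t^{-1}\rangle$. Then \eqref{A}--\eqref{C} hold for every
integer $j\le\brr(L_t)$. In particular, they always hold with $j=\brr(L)-1$, and they hold
with $j=\brr(L)$ unless $t\ne1$ and $L=L_t*\langle t\rangle$.
\end{corollary}

\begin{proof}
Put $K':=tKt^{-1}$, so that $H\cap K'\ne\{1\}$. For $s\in S_1$, the double cosets
$H(st^{-1})K'=HsKt^{-1}$ are distinct, and $(st^{-1})K'(st^{-1})^{-1}=sKs^{-1}$. Hence
Theorem~\ref{main} applies to $H$, $K'$, $S_1t^{-1}$, with the same $h,k,c$, and gives
\eqref{A}--\eqref{C} for $j=\brr(L_t)$. In the range $j\le h+k$, decreasing $j$ only weakens
these inequalities. Finally, $L=\langle L_t,t\rangle$, so $\brr(L)\le\brr(L_t)+1$. In the
case of equality, a basis of $L_t$ together with $t$ is a generating set of $L$ with
$\rr(L)$ elements, and is therefore a basis of $L$.
\end{proof}

In the example \eqref{ex} we have $L_s=H$ and $L=L_s*\langle s\rangle$, and both \eqref{B}
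and \eqref{C} are equalities for $j=\brr(L)-1=1$. So the loss of 1 in the exceptional case
cannot be avoided.

\end{document}
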